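\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\TL}{\mathsf{2LTT}^{+}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Ns}{\mathsf{N}^{s}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Germ}{\mathsf{Germ}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cst}[1]{\underline{#1}}

\title{Strict Equality Is Not Conservative\\ over Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
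\institute{}

\begin{document}

\maketitle

\begin{abstract}
Rewrite rules and other judgmental equalities can be replaced by axioms with the help of a strict equality, that is, an equality with unique proofs and function extensionality. Homotopy type theory has no such equality, and two-level type theory adds one in a second layer. We show that this extension proves new theorems as soon as its natural numbers are cofibrant, as they are in Voevodsky's system HTS. The separating sentence is a mere proposition, and it remains unprovable in homotopy type theory with excluded middle and all true sentences of arithmetic. In particular, homotopy type theory does not prove the soundness of its own fragments with finitely many universes. To obtain a countermodel, we glue $\infty$-toposes along data that are coherent only up to dimension $n$, and we take an ultraproduct over $n$.
\end{abstract}

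\section{Introduction}

Poincaré separated the verification of a numerical identity from the proof of a general law, and he saw in induction the principle that condenses infinitely many verifications into one proof~\cite{poincare}. Type theory keeps this distinction. A verification is a conversion, performed silently by $\beta$-reduction or by rewrite rules, whereas a proof is a term. One expects that conversions can always be turned into proofs, so that reasoning about them yields no new theorem.

When identity proofs are unique, this expectation is justified. Hofmann~\cite{hofmann}, Oury~\cite{oury}, and Winterhalter, Sozeau and Tabareau~\cite{wst} eliminated equality reflection. Blot, Dowek, Traversié and Winterhalter~\cite{bdtw} replaced rewrite rules of the $\lambda\Pi$-calculus modulo theory by equational axioms. In each case, conversions are recorded as proofs of equality, and transports along these proofs are inserted. The equality has to be \emph{strict}: it satisfies function extensionality, and it does not matter how an equation was proved.

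Under univalence the identity type is not strict. The established remedy is to add a strict equality in a second layer, as in Voevodsky's HTS~\cite{hts} and in two-level type theory~\cite{ack,acks}. If the two layers are kept apart, the extension is conservative~\cite{acks}. But then an induction about conversions only reaches the numerals. For it to give a statement about all natural numbers, one assumes that the natural numbers of the second layer are \emph{cofibrant}. This assumption is built into HTS, and it is the one used to define semi-simplicial types. An extension may allow new definitions without proving anything new in the old language, and to our knowledge the conservativity of this one has remained open. It is the univalent form of the question studied in~\cite{bdtw}: does making conversion explicit change the theorems?

\paragraph{Contribution.} We show that it does. We define a family of types $\Desc(n)$ such that homotopy type theory proves $\Desc(\bar n)$ for every numeral $\bar n$, with a fixed number of universes. We then build a model, satisfying excluded middle and true arithmetic, in which $\Desc(\nu)$ is empty for a nonstandard number $\nu$. Two-level type theory with cofibrant natural numbers can reason uniformly about those proofs, so it is not conservative over homotopy type theory, and neither is HTS (Theorem~\ref{thm_main}).

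No Grothendieck $\infty$-topos, and no ultraproduct of them, can serve as such a model. We instead glue $\infty$-toposes along data whose coherence is obstructed in dimension $n+1$. Acyclic spaces make each connected object come from one of the pieces. This lets us construct all the type formers up to a dimension close to $n$, and the error disappears in the ultraproduct.

\paragraph{Outline of the paper.} In Section~\ref{part_tt} we present the type theories and the family $\Desc$. The toposes to be glued are studied in Section~\ref{part_germs}, and the model is built in Section~\ref{part_model}. In Section~\ref{part_main} we refute $\Desc(\nu)$ and derive the theorem.

\section{Type Theories}
\label{part_tt}

In this section, we fix the two theories and prove the positive half of the result. The metatheory is ZFC with a proper class of inaccessible cardinals. For $\infty$-categories we follow~\cite{htt}. A map is \emph{$k$-connected} when its fibers are.

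\subsection{Homotopy Type Theory}

We write $\HoTT$ for intensional Martin-Löf type theory with:
\begin{itemize}
\item universes $\U_0 : \U_1 : \cdots$, the types of level $j$ being the terms of $\U_j$, as in \textsc{Agda};
\item $\Pi$-types, $\Sigma$-types and unit types with $\beta$ and $\eta$, and identity types;
\item the empty type, sums, the type $\N$, $\mathsf{W}$-types and pushouts, with eliminators into every level that compute judgmentally on point constructors;
\item the axioms of function extensionality and univalence.
\end{itemize}
Sequential colimits and the propositional truncation $\|A\|$ are definable~\cite{rijke}. We write $\HoTT_L$ for the fragment with levels at most $L$. A \emph{groupoid} is a $1$-type.

\subsection{Strict Equality}

Two-level type theory~\cite{acks} adds to $\HoTT$, called the \emph{inner} layer, an \emph{outer} Martin-Löf type theory. The outer layer has its own universes, its own natural numbers $\Ns$, and a strict equality. Every inner type is an outer type, inner and outer $\Pi$-types agree up to isomorphism, and inner conversions hold as strict equalities. There is a canonical map $\iota : \Ns \to \N$.

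\begin{definition}[Cofibrant natural numbers]
$\TL$ is two-level type theory with the axiom that, for every $P : \Ns \to \U_j$, the outer product $\prod_{k : \Ns} P(k)$ is isomorphic to an inner type.
\end{definition}
The axiom holds when $\iota$ is an isomorphism. Hence HTS, taken with the same fibrant type formers, interprets $\TL$.

The following consequence of the axiom is essentially folklore~\cite{eat,kraus21}.

\begin{lemma}[Reflection]
\label{lemma_refl}
Let $P : \N \to \U_j$ be a closed term of $\HoTT_L$. Let $\Prf_P(k,m)$ be the primitive recursive predicate saying that $k$ codes a derivation in $\HoTT_L$ of a closed term of type $P(\bar m)$. Then $\TL$ proves $\prod_{k,m : \N} \Prf_P(k,m) \to P(m)$.
\end{lemma}

\begin{proof}
The outer layer contains the standard model of $\HoTT_L$. A context is an outer type $\Gamma$ in a large enough universe, a type of level $i$ is a function $\Gamma \to \U_i$, a term is a dependent function, and each type former is interpreted by itself. All the equations of a model hold strictly.

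The usual interpretation of syntax in a model~\cite{streicher,deboer} can thus be carried out in the outer layer. One defines a partial interpretation by recursion on fully annotated raw terms, coded in $\Ns$. Its domain is built from strict equations by $\Pi$ and $\Sigma$. One then shows by induction on derivations that derivable judgments are defined and valid. The term $P$ is interpreted by itself, and $\bar m$ is interpreted by $\iota m$, by induction on $m$. As $\iota$ commutes with primitive recursive functions, we get $\Prf_P(\iota k,\iota m) \to P(\iota m)$ for all $k,m : \Ns$.

It remains to pass from $\Ns$ to $\N$. For $R : \N \to \U_j$, let $Q(R)$ be the inner type isomorphic to $\prod_{k:\Ns} R(\iota k)$. We have maps $Q(R) \to R(0)$ and $Q(R) \to Q(R \circ \mathsf{succ})$. Inner induction on $k : \N$ therefore proves $\prod_R (Q(R) \to R(k))$. We apply this to each of the two variables. \qed
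\end{proof}

\subsection{A Descent Principle}

For a type $Y$, let $\Germ(Y)$ be the sequential colimit of $(\N \to Y)$ along the shift $y \mapsto y \circ \mathsf{succ}$. It is the type of germs of sequences at infinity. If $Y$ is an $n$-type, so is $\Germ(Y)$~\cite{svdr}.

A \emph{semi-simplicial groupoid} $\cX$ consists of groupoids $\cX_m$ for $m : \N$, of a function $\cX_m \to \cX_{m'}$ for each strictly increasing map $[m'] \to [m]$, and of homotopies expressing functoriality, subject to the laws of a pseudofunctor. Morphisms are pseudonatural transformations. For groupoids no further coherence is needed, so both notions are definable in $\HoTT$. A groupoid gives a constant semi-simplicial groupoid, and a set $A$ gives its \v{C}ech nerve $\check{C}A$, with $(\check{C}A)_m = A^{m+1}$. We apply $\Germ$ levelwise.

\begin{definition}[Descent principle]
For $n : \N$, the type $\Desc(n) : \U_1$ is the type of functions that return an element of $\Germ(Z)$ from the following data, all taken in $\U_0$:
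\begin{enumerate}
\item a set $A$ and a proof of $\|A\|$;
\item semi-simplicial groupoids $\cX$ and $\cY$, a groupoid $X$, and morphisms $q : \cX \to \cY$ and $e : \cX \to X$;
\item an $n$-type $Z$ and a function $f : X \to Z$, such that composition with $q_m$ is an equivalence $(\cY_m \to Z) \to (\cX_m \to Z)$ for every $m$;
\item a morphism $g : \check{C}A \to \Germ(\cY)$.
\end{enumerate}
\end{definition}
Items 2 and 3 describe a fully coherent cocone from $\cY$ to $Z$, while only mentioning coherences between groupoids.

\begin{lemma}[Instances]
\label{lemma_inst}
There is an $L$ such that $\HoTT_L$ proves $\Desc(\bar n)$ for every $n$.
\end{lemma}

\begin{proof}
Take $L$ large enough to define $\Desc$ and to prove that $\Germ$ preserves $n$-types. The contexts of $\HoTT_L$ extending the data 1--4 present a locally cartesian closed $\infty$-category $\mathcal{C}$, in which every morphism is represented by a term~\cite{kapulkin}. Its $1$-truncated objects form a $(2,1)$-category. So, restricted to numerals, the semi-simplicial groupoids and their morphisms are semi-simplicial objects of $\mathcal{C}$ and natural transformations. Moreover $\Germ$ is an endofunctor of $\mathcal{C}$, being the coequalizer of two natural maps $\N \times Y^{\N} \rightrightarrows \N \times Y^{\N}$.

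The composite $f \circ e$ is a cocone from $\cX$ to $Z$. By item 3 it is the restriction of a cocone from $\cY$ to $Z$. We apply $\Germ$ and compose with $g$, which gives a cocone from $\check{C}A$ to $Y = \Germ(Z)$.

Since $Y$ is an $n$-type, such cocones are the points of the finite limit $Y' = \lim_{m \leq n+1} Y^{A^{m+1}}$. The map $Y \to Y'$ is an equivalence, as shown by Kraus~\cite{kraus15}: this is a proposition, so we may assume a point of $A$, and then the \v{C}ech nerve is split. We obtain a term of type $Y$. \qed
\end{proof}

\section{Toposes of Germs}
\label{part_germs}

In this section, we attach to each connected space $F$ an $\infty$-topos in which $F$ has a canonical germ. We then show that acyclic maps induce particularly simple inclusions between these toposes.

\subsection{Acyclic Maps}

A space is \emph{acyclic} when its unreduced suspension is contractible, and a map is acyclic when its fibers are. Acyclic maps are stable under composition, pullback, finite products and filtered colimits. They are the epimorphisms of spaces~\cite{raptis}. This means that $Y \sqcup_X Y \to Y$ is an equivalence, or equivalently that $\Map(Y,Z) \to \Map(X,Z)$ is always an inclusion of components. We use three further facts.
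\begin{description}
\item[(A1)] The join of an acyclic space and a nonempty space is contractible.
\item[(A2)] If the suspension $\Sigma F$ is contractible and $Z = \Omega K$, then $Z \to Z^F$ is an equivalence. Indeed $Z^F$ is a fiber of $K^{\Sigma F} \to K \times K$. This argument is valid in any $\infty$-topos and in $\HoTT$.
\item[(A3)] There is a functor $\mathrm{K}$ on topological spaces with a natural acyclic map $\mathrm{K}Y \to Y$, such that $\mathrm{K}Y$ is a $1$-type. This is the Kan--Thurston construction~\cite{kt,maunder}, applied to the twice subdivided singular complex. It needs no base point.
\end{description}

\subsection{The Generic Germ}

Let $F$ be a connected space. Consider the $\infty$-category with objects $t \in \mathbb{N}$, freely generated by a space $F$ of arrows $t+1 \to t$ for each $t$. A presheaf $Y$ on it is a sequence of spaces with maps $F \times Y_t \to Y_{t+1}$. A point of $F$ gives maps $Y_t \to Y_{t+1}$, whose colimit we call the \emph{stalk} of $Y$. The stalk functor preserves colimits and finite limits. As $F$ is connected, the class of maps it inverts does not depend on the point.

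\begin{definition}[Topos of germs]
$\E(F)$ is the localization of these presheaves at the maps that are equivalences on stalks. We write $c_F(t)$ for the image of the presheaf represented by $t$, and $\cst{Y}$ for the image of the constant presheaf on a space $Y$.
\end{definition}
This localization is accessible and left exact~\cite[\S5.5.4, \S6.2.1]{htt}, so $\E(F)$ is an $\infty$-topos. Equivalences, monomorphisms and epimorphisms are detected on stalks. The stalk of $Y \in \E(F)$ is $\colim_t \Map(c_F(t),Y)$. The stalk of $c_F(t)$ is the weak power $\colim_{t'} F^{[t,t')}$. We call an object \emph{connected} when its stalk is nonempty and connected.

\begin{lemma}[Components]
Every object of $\E(F)$ is a coproduct of connected objects, and $\Map(X,-)$ preserves coproducts when $X$ is connected.
\end{lemma}

\begin{proof}
If $Y$ is $0$-truncated and $X$ is connected, then $\Map(X,Y) \simeq \Map(1,Y)$. Taking $X = c_F(t)$, we see that $Y$ is constant on the set $\Map(1,Y)$. Any object is the coproduct of the fibers of the map to its $0$-truncation. A map from $X$ to a coproduct induces a constant map to the index set, so it factors through exactly one summand. \qed
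\end{proof}

\begin{lemma}[Generic germ]
\label{lemma_germ}
There are maps $c_F(t) \to \cst{F}$ and $\rho_t : c_F(t) \to c_F(t+1)$, natural in $F$, such that the colimit along the $\rho_t$ is the terminal object.
\end{lemma}

\begin{proof}
The structure map $\cst{F} \times c_F(t+1) \to c_F(t)$ is natural in $F$ and is an equivalence on stalks. We take the two components of its inverse. On stalks, $\rho_t$ forgets the coordinate $t$. So the stalk of the colimit is $\colim_{t'} \colim_t F^{[t,t')}$, which is contractible. \qed
\end{proof}

\subsection{Acyclic Extensions}

A map $\varphi : F' \to F$ of connected spaces induces a restriction functor on presheaves, which preserves stalks. It descends to a functor $\varphi^* : \E(F) \to \E(F')$ preserving stalks, colimits and finite limits. We write $\varphi_*$ for its right adjoint.

\begin{lemma}[Acyclic extension]
\label{lemma_ext}
If $\varphi$ is acyclic, then $\varphi^*$ is fully faithful. A connected object that receives a map from a non-initial object in the image of $\varphi^*$ is itself in that image.
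\end{lemma}

\begin{proof}
The canonical map $c_{F'}(t) \to \varphi^* c_F(t)$ is on stalks a weak power of $\varphi$, so it is an epimorphism. The stalk of the counit $\varphi^*\varphi_* Y \to Y$ is the induced map
\[ \colim_t \Map(\varphi^* c_F(t),Y) \longrightarrow \colim_t \Map(c_{F'}(t),Y). \]
Hence the counit is a monomorphism. For $Y = \varphi^* X$ it has a section, namely the image of the unit, so both are equivalences. As $\varphi^*$ is conservative, the unit is an equivalence.

In the second statement, $\varphi_* Y$ is not initial. The stalk of the counit is then the inclusion of a nonempty union of components of a connected space, hence an equivalence. \qed
\end{proof}
We regard $\E(F)$ as a full subcategory of $\E(F')$.

\begin{lemma}[Intersection]
\label{lemma_inter}
Let $F_1 \to F_0$, $F_2 \to F_0$ and $F \to F_1 \times_{F_0} F_2$ be acyclic maps of connected spaces. A connected object $Y \in \E(F)$ that lies in $\E(F_1)$ and in $\E(F_2)$ lies in $\E(F_0)$.
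\end{lemma}

\begin{proof}
Write $c_i = c_{F_i}(t)$ and $D = c_1 \times_{c_0} c_2$. For large $t$ there are maps $c_1 \to Y$ and $c_2 \to Y$. As the stalk of $Y$ is connected, their restrictions to $c_F(t)$ are homotopic after increasing $t$. The map $c_F(t) \to D$ is an epimorphism, so their restrictions to $D$ are homotopic. We get a map $c_1 \sqcup_D c_2 \to Y$. This pushout is the fiberwise join of $c_1$ and $c_2$ over $c_0$, so it is $c_0$ by (A1). We conclude by Lemma~\ref{lemma_ext}. \qed
\end{proof}

\begin{lemma}[Loop spaces]
\label{lemma_loop}
If $F$ is acyclic and $Y$ is a loop space, then $\Map(c_F(t),\cst{Y}) \simeq Y$, and $\cst{Y^{\mathbb{N}}}$ is the countable power of $\cst{Y}$.
\end{lemma}

\begin{proof}
$\E(1)$ is the $\infty$-category of spaces, so $Y \mapsto \cst{Y}$ is fully faithful by Lemma~\ref{lemma_ext}. The first claim then follows from (A2). Applied to $Y$ and to $Y^{\mathbb{N}}$, it gives the second one, since the $c_F(t)$ generate. \qed
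\end{proof}

\section{The Model}
\label{part_model}

In this section, we glue toposes of germs into an $\infty$-category $\F_n$, and we show that the ultraproduct of the $\F_n$ gives a model of $\HoTT$. Until Section~\ref{sec_ultra}, we fix a large $n$ and leave it out of the notation.

\subsection{An Obstruction}

Let $\Lambda$ be a set of cardinality $\aleph_\omega$, and let $\J$ be the poset of its finite subsets. Let $G$ be the direct sum of copies of $\mathbb{Z}/2$, with one generator for each $x \in \Lambda$. Let $G_S$ be the subgroup generated by $S \in \J$.

We use Kuratowski's free set theorem~\cite{kuratowski}. It says that if $|\Lambda| \geq \aleph_{n+1}$ and $\theta$ assigns a countable subset of $\Lambda$ to each subset of size $n$, then there is a subset $I$ of size $n+1$ with $x \notin \theta(I \setminus \{x\})$ for all $x \in I$.

\begin{lemma}[Obstruction]
\label{lemma_obs}
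There is a $G$-space $Z$, with underlying space an Eilenberg--Mac Lane space $K(H,n)$, such that each space of homotopy fixed points $Z^{hG_S}$ is $(n-1)$-connected, and $\Germ(Z)^{hG}$ is empty.
\end{lemma}

\begin{proof}
Let $R = \mathbb{Q}[G]$ and let $e_S = \prod_{x \in S} (1-x)/2$, which is idempotent. Put $C_m = \bigoplus_{|S| = m} R e_S$, with differential $\partial$ the alternating sum of the inclusions $R e_S \subseteq R e_{S \setminus \{x\}}$. This is a projective resolution of $\mathbb{Q}$. Indeed it is the union of the finite tensor products of the resolutions $\mathbb{Q}[G_{\{x\}}]e_{\{x\}} \to \mathbb{Q}[G_{\{x\}}]$.

Let $H = \partial C_{n+1}$. Let $Z$ be the $K(H,n)$-bundle over $BG$ whose class in $H^{n+1}(G;H)$ is represented by $\partial : C_{n+1} \to H$. The group $G_S$ is finite and $H$ is rational, so $Z^{hG_S}$ is a $K(H^{G_S},n)$.

The space $\Germ(Z)$ is a $K(H',n)$, where $H'$ is the module of germs of sequences in $H$. Its class is the image of that of $Z$ under the diagonal $H \to H'$. Suppose that it has a homotopy fixed point. Then this image is the coboundary of a map $C_n \to H'$. As $C_n$ is projective, that map lifts to a sequence of $R$-linear maps $h_t : C_n \to C_{n+1}$. So for every $y \in C_{n+1}$,
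\[ \partial h_t \partial y = \partial y \quad \text{for all large } t. \]
For $|S| = n$, let $\theta(S)$ be the union of those $T$ such that some $h_t(e_S)$ has a nonzero component in $R e_T$. This set is countable. Let $I$ be a free set for $\theta$.

We tensor $C$ with the character of $G$ that is $-1$ exactly on the generators in $I$. The summand $R e_T$ becomes $\mathbb{Q}$ if $T \subseteq I$, and $0$ otherwise. In degree $n+1$ only $R e_I$ survives, so freeness shows that every $h_t(e_{I \setminus \{x\}})$ becomes zero. Hence $\partial h_t \partial e_I$ becomes zero for all $t$, whereas $\partial e_I$ does not. This is a contradiction. \qed
\end{proof}
Put $B_S = Z^{hG_S}$. This is a diagram indexed by $\J\op$. For $b \in B_S$ and $T \subseteq S$, we also write $b$ for its image in $B_T$.

\begin{lemma}[Covers]
\label{lemma_covers}
There is a map of diagrams $\bar{B} \to B$ such that each $\bar{B}_S$ is a $1$-type, and the fibers $F_{S,b}$ of $\bar{B}_S \to B_S$ have the following property. For $T,T' \subseteq S$, the maps
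\[ F_{S,b} \to 1, \qquad F_{S,b} \to F_{T,b}, \qquad F_{S,b} \to F_{T,b} \times_{F_{T \cap T',b}} F_{T',b} \]
are acyclic.
\end{lemma}

\begin{proof}
By induction on $|S|$, we use (A3) to choose a $1$-type $\bar{B}_S$ with an acyclic map to the pullback of $B_S \to \lim_{T \subsetneq S} B_T \leftarrow \lim_{T \subsetneq S} \bar{B}_T$. Then $F_{S,b} \to \lim_{T \subsetneq S} F_{T,b}$ is acyclic.

Let $\mathcal{D}' \subseteq \mathcal{D}$ be downward closed families of subsets of $S$. By adding one subset at a time, we write $\lim_{\mathcal{D}} F_{T,b} \to \lim_{\mathcal{D}'} F_{T,b}$ as a composite of pullbacks of such maps. So it is acyclic. The three maps of the statement have this form. \qed
\end{proof}

\subsection{Charts and Supports}

We cannot choose a point in each $B_S$ coherently, since $\lim_S B_S = Z^{hG}$ is empty. We therefore keep all the points. Let $\bB$ be the $\infty$-category of pairs $\beta = (S,b)$ with $b \in B_S$. An arrow $(S',b') \to (S,b)$ exists only when $S \subseteq S'$, and it is then a path from $b'$ to $b$ in $B_S$. These arrows form an $(n-2)$-connected space.

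We call $\E_\beta = \E(F_{S,b})$ a \emph{chart over $S$}. An arrow $u : \beta' \to \beta$ induces a full inclusion $u^* : \E_\beta \to \E_{\beta'}$. By Lemma~\ref{lemma_inter}, a connected object $Y \in \E_{(S,b)}$ lies in $\E_{(T,b)}$ for a least $T \subseteq S$, which we call its \emph{support}. The support is preserved by $u^*$. By Lemma~\ref{lemma_ext},
\begin{equation}
\label{eq_supp}
\text{a map } Y' \to Y \text{ of connected objects implies } \supp\, Y \subseteq \supp\, Y'.
\end{equation}

Let $\mathbf{E}$ be the $\infty$-category of pairs $(\beta,Y)$ with $Y \in \E_\beta$ connected. An arrow $(\beta',Y') \to (\beta,Y)$ consists of $u : \beta' \to \beta$ and $Y' \to u^* Y$. Let $\mathcal{K} \subseteq \mathbf{E}$ be the full subcategory of those $((S,b),Y)$ with $\supp\, Y = S$. By~(\ref{eq_supp}) and the full faithfulness of $u^*$, it is reflective. The reflection sends $((S,b),Y)$ to $((\supp\, Y,b),Y)$.

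\begin{definition}[The glued category]
$\F$ is the free completion of $\mathcal{K}$ under coproducts. The functor $j_\beta : \E_\beta \to \F$ sends a coproduct of connected objects to the coproduct of their reflections. For $Y \in \F$, we write $Y|_S$ for the coproduct of the components whose support is contained in $S$. We say that $Y$ is \emph{supported in $S$} when $Y|_S = Y$.
\end{definition}
By construction $j_{\beta'} u^* \simeq j_\beta$, coherently in $u$.

We call a map of spaces an \emph{almost equivalence} when it is $(n-C)$-connected. Here $C$ may grow from one statement to the next, but it depends neither on $n$ nor on the objects involved. Almost equivalences satisfy two-out-of-three and are stable under finite limits, products and coproducts. A universal property holds \emph{almost} when its comparison maps are almost equivalences.

\begin{lemma}[Charts]
\label{lemma_charts}
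\begin{enumerate}
\item $j_\beta$ is an almost equivalence on mapping spaces. If $\beta$ is over $S$, its essential image consists of the objects supported in $S$.
\item If $X$ is supported in $S$, then $\Map(X,Y|_S) \simeq \Map(X,Y)$.
\item $j_\beta$ sends finite limits to almost limits, and colimits indexed by a graph to almost colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'$ and $Y$ be connected, with $\supp\, Y = T$. The space $\Map(j_\beta Y', j_\beta Y)$ fibers over $\Map_{\bB}(\beta,(T,b))$, which is $(n-2)$-connected, and $\Map(Y',Y)$ is a fiber. The general case follows by taking products and coproducts. The image is as stated because each $B_T$ is connected. This proves item 1. Item 2 follows from~(\ref{eq_supp}).

A limit can be tested on connected objects $W$. Each $W$ lies in a chart $\beta'$ with an arrow $u : \beta' \to \beta$, and $u^*$ preserves finite limits. A colimit can be tested on objects supported in $S$, by item 2, and the cocones on a graph form an equalizer of products. In both cases we conclude by item 1. \qed
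\end{proof}
In particular, a graph of objects supported in $S$ lifts to any chart over $S$. We will use such lifts without comment.

\subsection{Type Formers}

We now construct the type formers in $\F$. The difficulty is that the components of an object may have unbounded supports.

\begin{lemma}[Limits and pushouts]
\label{lemma_push}
$\F$ almost has finite limits and pushouts.
\end{lemma}

\begin{proof}
The terminal object comes from any chart. For a pullback $X \times_W Y$, we form in a chart the pullback of each pair of components lying over the same component of $W$, and we take the coproduct.

The components of a span form a graph, with connected objects $Y_v$ on the vertices and $X_\epsilon$ on the edges. We may assume that this graph is connected. We choose a root $v_0$ and a spanning tree, and put $S = \supp\, Y_{v_0}$.

Let $Q$ be connected and supported in $S$. A pushout $Q \sqcup_{X_\epsilon} Y_v$, or a coequalizer of two maps $X_\epsilon \rightrightarrows Q$, can be formed in some chart. The result is connected and receives a map from $Q$. By~(\ref{eq_supp}), it is again supported in $S$.

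The following colimits can therefore all be taken in one chart over $S$. We put $Q_0 = Y_{v_0}$. We let $Q_{d+1}$ be the wide pushout under $Q_d$ of the objects $Q_d \sqcup_{X_\epsilon} Y_v$, where $v$ has depth $d+1$ and $\epsilon$ joins it to its parent. We let $Q_\omega = \colim_d Q_d$. Finally, we take the wide pushout under $Q_\omega$ of the coequalizers for the edges outside the tree.

Maps out of the result are computed by a tower of length $\omega+1$, and so are cocones on the span. By Lemma~\ref{lemma_charts}, the comparison is an almost equivalence on each layer, with the same constant. Connectivity of maps is preserved by extensions of fibrations, and the limit of a tower lowers it by at most one. \qed
\end{proof}

The next lemma builds objects of unbounded support. It only uses the homotopy category, so no higher coherence between charts is needed.

\begin{lemma}[Patching]
\label{lemma_patch}
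Let $\Gamma$ be connected. Let $\Phi$ be a presheaf of sets on the homotopy category of $\F/\Gamma$ that sends coproducts to products. Suppose that, for each $S \supseteq \supp\,\Gamma$, its restriction to the objects supported in $S$ is represented by such an object $P_S$, with universal element $p_S$. Then there is a pair $(P,p)$ with $(P,p)|_S \cong (P_S,p_S)$ for all these $S$.
\end{lemma}

\begin{proof}
For $S \subseteq S'$, the pair $(P_{S'},p_{S'})|_S$ represents the restriction to $S$, by Lemma~\ref{lemma_charts}. So it is uniquely isomorphic to $(P_S,p_S)$. The sets of components of the $P_S$ thus form a directed system of injections. For each element of its colimit, we choose a representing component together with its element of $\Phi$. We let $(P,p)$ be their coproduct. \qed
\end{proof}

\begin{lemma}[Exponentials]
\label{lemma_exp}
The slices of $\F$ almost have exponentials.
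\end{lemma}

\begin{proof}
We may assume that the base $\Gamma$ is connected. Let $A$ and $Y$ be objects over $\Gamma$, and let $A_i$ be the components of $A$. Fix $S \supseteq \supp\,\Gamma$ and put $S_i = S \cup \supp\, A_i$. For $W$ supported in $S$ we have
\[ \Map_\Gamma(W \times_\Gamma A, Y) \simeq \prod_i \Map_\Gamma(W \times_\Gamma A_i, Y|_{S_i}). \]
Let $E_i$ be the exponential over $\Gamma$ of $Y|_{S_i}$ by $A_i$, formed in a chart over $S_i$. The $i$-th factor is almost represented by $E_i|_S$. So the whole is almost represented by the product $P_S$ of the $E_i|_S$ over $\Gamma$, formed in a chart over $S$.

We apply Lemma~\ref{lemma_patch} to $\Phi(W) = \pi_0 \Map_\Gamma(W \times_\Gamma A,Y)$. A connected $W$ is supported in some $S$, so the resulting object inherits the almost universal property from $P_S$. \qed
\end{proof}

Let $\kappa > |\J|$ be inaccessible. We take it so large that, in all charts, $\kappa$-compact objects are closed under finite limits, exponentials in slices and $\kappa$-small products, and are preserved by the functors $u^*$. They are also reflected by $u^*$, which is fully faithful and preserves colimits.

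An object of $\F$ is \emph{$\kappa$-small} when it has fewer than $\kappa$ components, each $\kappa$-compact in a chart. A map is $\kappa$-small when its pullbacks to $\kappa$-small objects are $\kappa$-small. In a chart these are the relatively $\kappa$-compact maps, which have an object classifier~\cite[\S6.1.6]{htt}.

\begin{lemma}[Universes]
\label{lemma_univ}
There is a $\kappa$-small map $\tilde{U} \to U$ in $\F$ of which every $\kappa$-small map is an almost pullback. It is almost univalent: the paths between two maps into $U$ are almost the equivalences between the two pullbacks. Moreover $U$ is $\kappa'$-small for every inaccessible $\kappa' > \kappa$. The $\kappa$-small maps are closed under composition, diagonals, dependent products and fiberwise pushouts.
\end{lemma}

\begin{proof}
Fix $S$, and let $W$ be supported in $S$. For $T \supseteq S$, call $Y \to W$ \emph{$T$-pure} when $S \cup \supp\, Y' = T$ for every component $Y'$ of $Y$. Every object over $W$ is uniquely a coproduct of $T$-pure objects, one for each $T$, and equivalences respect this decomposition.

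Purity is preserved and reflected by pullback along a map $W' \to W$ of connected objects supported in $S$. Indeed $W' \times_W Y'$ is nonempty, and each of its components has support between $\supp\, Y'$ and $S \cup \supp\, Y'$.

Consider the object classifier of a chart over $T$. Let $U_{S,T}$ be the coproduct of those of its components that are supported in $S$ and over which the universal map is $T$-pure. By the previous paragraph, $U_{S,T}$ almost classifies the $\kappa$-small $T$-pure maps with base supported in $S$. Let $P_S = \prod_T U_{S,T}$, formed in a chart over $S$, and equip it with the coproduct of the pullbacks of the universal maps. As $|\J| < \kappa$, it almost classifies all the $\kappa$-small maps with base supported in $S$, together with their equivalences.

We apply Lemma~\ref{lemma_patch} with $\Gamma = 1$, taking for $\Phi(W)$ the set of equivalence classes of $\kappa$-small maps into $W$. Classification and univalence can be tested on connected objects, so $U$ inherits them from the $P_S$. It is $\kappa'$-small because each $P_S$ is.

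For the closure properties, we pull back to a $\kappa$-small base. Pushouts are almost stable under pullback by Lemma~\ref{lemma_exp}. The constructions of Lemmas~\ref{lemma_push} and~\ref{lemma_exp} then involve fewer than $\kappa$ objects, all $\kappa$-compact. Dependent products are obtained from exponentials and pullbacks. \qed
\end{proof}

\subsection{The Ultraproduct}
\label{sec_ultra}

We choose inaccessibles $\kappa_0 < \kappa_1 < \cdots$ that are large enough for all $n$, and we build the $\F_n$ inside a Grothendieck universe containing them. We present each $\F_n$ as a category enriched in Kan complexes. Let $\M$ be their ultraproduct along a non-principal ultrafilter on $\mathbb{N}$.

Ultraproducts of Kan complexes commute with homotopy groups and with finite homotopy limits. So almost equivalences become equivalences. It follows that $\M$ is locally cartesian closed and has finite colimits. It has a univalent universal $\kappa_j$-small map for each $j$, with the closure properties of Lemma~\ref{lemma_univ}. The coproduct $\coprod_{\mathbb{N}} 1$ is almost a natural numbers object in each $\F_n$, so it gives one in $\M$. We write $\nu$ for its point given by the sequence $(n)_n$.

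A sequence of spaces $Y = (Y_n)_n$ gives a \emph{constant} object $\cst{Y}$ of $\M$, through any choice of charts. This operation preserves finite limits, finite colimits and the natural numbers.

It remains to make all the computation rules judgmental.

\begin{lemma}[Strict model]
\label{lemma_model}
There is a model of $\HoTT$ whose closed types present objects of $\M$, whose type formers present the above constructions, and in which a closed type is inhabited exactly when it has a point in $\M$. It satisfies excluded middle and every true sentence of arithmetic.
\end{lemma}

\begin{proof}
\emph{Universes.} Let $\mathcal{P}$ be the category of simplicial presheaves on $\M$, with the injective model structure. Its cofibrations are the monomorphisms. It models $\Pi$, $\Sigma$, unit and identity types, with univalent universes $\mathsf{V}_j$ that strictly classify small fibrations~\cite{shulman}. We take $\mathsf{V}_0$ larger than $\M$.

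The Yoneda embedding preserves finite limits and dependent products. So it sends the universal $\kappa_j$-small map to a univalent family $\mathsf{El}_j : \mathsf{u}_j \to \mathsf{V}_j$. Put
\[ \U_j = \textstyle\sum_{A : \mathsf{V}_j} \sum_{a : \mathsf{u}_j} (A \simeq \mathsf{El}_j\, a). \]
By univalence, $\U_j$ is a subtype of $\mathsf{V}_j$ and is equivalent to $\mathsf{u}_j$. The contexts of the model are the objects of $\mathcal{P}$, and its types of level $j$ are the maps into $\U_j$. By Lemma~\ref{lemma_univ}, the codes for $\Pi$, $\Sigma$, unit and identity types lift to the $\U_j$, and $\U_j$ has a code in $\U_{j+1}$. The judgmental rules, function extensionality and univalence are inherited from $\mathcal{P}$.

\emph{Classical principles.} A monomorphism of $\M$ is represented by maps whose diagonal is invertible. On each component, such a map is a monomorphism in a chart, hence an equivalence onto a component of its target. Distinct components have distinct images. So every monomorphism is the inclusion of a summand, and excluded middle holds. In particular, subobjects of $\N^k$ are given by sequences of subsets of $\mathbb{N}^k$. Arithmetic formulas are therefore evaluated as in the ultrapower of $\mathbb{N}$.

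\emph{Weak inductive types.} Call an inductive type \emph{weak} when its computation rules hold as paths. Such a structure is described by $\Pi$, $\Sigma$, identity types and universes. The universal properties in $\M$ thus give weak empty types, sums, natural numbers and pushouts. Weak $\mathsf{W}$-types are then definable. The type of non-wellfounded trees can be constructed from $\N$~\cite{acs}, and excluded middle lets us form its least subtype closed under the constructor. For a tree in this subtype, the type of solutions of a recursion on its subtrees is contractible, by induction. This gives the eliminator.

\emph{Judgmental computation.} Let $X$ be a weak inductive type, seen as a family over its parameters. We work in the extensional internal language of the $1$-topos $\mathcal{P}$, with subobject classifier $\Omega$. We define inductively a family $X'$ over $X$. It has a constructor over each point constructor of $X$, with recursive arguments in $X'$. It also has a constructor $\mathsf{ext}(x,\phi,w) \in X'(x)$, for $\phi \in \Omega$ and $w : \phi \to X'(x)$, which is equal to $w$ when $\phi$ holds. This is a $\mathsf{W}$-type with reductions~\cite{swan}, so it exists, is stable under pullback and has small fibers.

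A family has an extension operation such as $\mathsf{ext}$ exactly when it is a trivial fibration. So the total space $X''$ of $X'$ is a weak inductive type equivalent to $X$, in the same universe. Let $Q$ be a motive over $X''$, with methods, and let $s$ be the section given by the weak eliminator. The family $Q'(x) = \sum_{y : Q(x)} (s(x) = y)$ is contractible, so it has an extension operation. The methods and the computation paths of $s$ give it an operation over each point constructor.

Induction on $X'$ gives a section of $Q'$ that commutes strictly with these operations. Its first component $s'$ computes judgmentally. Its second component identifies $s$ and its computation paths with $s'$ and reflexivity. So the rule for the path constructor of a pushout transports from $s$ to $s'$. We do this once, in the context of all parameters, motives and methods, which ensures stability under substitution. \qed
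\end{proof}

\section{Failure of Conservativity}
\label{part_main}

We can now refute the descent principle. The generic germs of the charts live in groupoids, so they glue in $\M$. Descent would turn them into the fixed point excluded by Lemma~\ref{lemma_obs}.

\begin{lemma}[Refutation]
\label{lemma_refute}
In the model of Lemma~\ref{lemma_model}, the type $\Desc(\nu)$ is empty.
\end{lemma}

\begin{proof}
We build the data of $\Desc(\nu)$ in the context $\cst{BG}$, describing each family by its total space. We work with each $n$ separately. The data consist of finitely many objects, maps and homotopies over countable index sets, so they pass to the ultraproduct.

\emph{The constant data.} Let $A$ be the family of sets given by $1 \to BG$. It is merely inhabited, because $\cst{BG}$ has no proper nonempty summand. The total space of $\check{C}A$ is the nerve of $G$. For an $m$-simplex $a \in G^m$, let $S(a)$ be the least $S$ such that $a \in G_S^m$. If $a'$ is a face of $a$, then $S(a') \subseteq S(a)$.

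We present $Z$ by a topological $G$-space whose $G_S$-fixed points are its homotopy fixed points, for instance $\Map(EG,Z)$. We present $\bar{B} \to B$ by a strict map of diagrams. Put
\[ \cY_m = \coprod_{a \in G^m} \bar{B}_{S(a)}, \qquad \cX_m = \coprod_{a \in G^m} \mathrm{K}\bar{B}_{S(a)}. \]
These are semi-simplicial spaces over the nerve of $G$, hence families of semi-simplicial groupoids over $BG$. Let $X$ be the family given by the $G$-space $\mathrm{K}Z$. Let $q$ and $f$ be the natural maps of (A3).

The map $\mathrm{K}\bar{B}_S \to \mathrm{K}Z$ takes values in the $G_S$-fixed points. It therefore induces a semi-simplicial map from $\cX$ to the bar construction $(G^m \times \mathrm{K}Z)_m$. We let $e$ be its composite with the augmentation to the total space of $X$.

We now take the associated constant objects of $\M$. The fibers of $q_m$ still have contractible suspension. The spaces $K(H,k)$ give a family over $\N$ in which the term $0$ is a set, and each later term is connected and has the previous one as its loop space. By induction the term $k$ is a $k$-type. The fibers of $\cst{Z}$ are merely equivalent to the term $\nu$. So they are $\nu$-types and merely loop spaces, and the condition of item 3 follows from (A2).

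\emph{The germ.} In the chart $\beta = (S,b)$, Lemma~\ref{lemma_germ} gives a tower $c_\beta(0) \to c_\beta(1) \to \cdots$ with colimit $1$, and maps $c_\beta(t) \to \cst{F_{S,b}} \to \cst{\bar{B}_S}$. All this is natural in $\beta \in \bB$, and we send it to $\F$ by the functors $j_\beta$. Collecting the maps of index at least $t$, we get maps $c_\beta(t) \to (\cst{\bar{B}_S})^{\N}$ that commute with the tower and the shift. Their colimit is a point of $\Germ(\cst{\bar{B}_S})$.

Powers and sequential colimits in $\F$ are functorial in the range of degrees where their universal properties hold. In that range, this point is natural in $\beta$. The fibers $B_S$ of $\bB \to \J\op$ are $2$-connected. So, after $1$-truncating the spaces of points, the family descends to $\J\op$. We get points $\gamma_S$ of $\Germ(\cst{\bar{B}_S})$, and paths from the image of $\gamma_{S'}$ to $\gamma_S$ for $S \subseteq S'$, which satisfy the cocycle condition.

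To a simplex $a$ we assign the germ $\gamma_{S(a)}$, pushed along the inclusion of the summand of $\cY_m$ indexed by $a$. This defines the morphism $g : \check{C}A \to \Germ(\cY)$ over $\cst{BG}$.

\emph{The contradiction.} Applying an element of $\Desc(\nu)$ to these data, we get a map from $\Desc(\nu)$ to the type of sections of $\Germ(\cst{Z})$ over $\cst{BG}$. We show that this type is empty.

The comparison map $\cst{Z^{\mathbb{N}}} \to (\cst{Z})^{\N}$ over $\cst{BG}$ is an equivalence. Indeed, this can be checked on the fiber over the base point, against connected objects, and there it is Lemma~\ref{lemma_loop}. Since taking constant objects preserves coequalizers, $\Germ(\cst{Z})$ is the constant family on the $G$-space $\Germ(Z)$.

Suppose that the type of sections is not initial. Then, for some large $n$, there is a section parametrized by a non-initial object of $\F_n$. This object receives a map from some $c_\beta(t)$, and the restricted section lifts to the chart $\beta$. It is a homotopy $G$-fixed point of $\Map(c_\beta(t),\cst{\Germ(Z)})$. As $\Germ(Z)$ is a loop space, this mapping space is $\Germ(Z)$ by Lemma~\ref{lemma_loop}. This contradicts Lemma~\ref{lemma_obs}. \qed
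\end{proof}

\begin{theorem}[Non-conservativity]
\label{thm_main}
Let $L$ be as in Lemma~\ref{lemma_inst}, and consider the closed proposition of $\HoTT$
\[ \sigma \;=\; \textstyle\prod_{k,m : \N} \Prf_{\Desc}(k,m) \to \|\Desc(m)\|. \]
\begin{enumerate}
\item $\TL$ proves $\sigma$.
\item $\HoTT$ does not prove $\sigma$, even with excluded middle and all true sentences of arithmetic as additional axioms.
\end{enumerate}
Hence neither $\TL$ nor HTS is conservative over $\HoTT$, even for mere propositions.
\end{theorem}

\begin{proof}
Item 1 follows from Lemma~\ref{lemma_refl}. By Lemma~\ref{lemma_inst}, the arithmetic sentence $\forall m\, \exists k\, \Prf_{\Desc}(k,m)$ is true. So it holds in the model of Lemma~\ref{lemma_model}. If $\sigma$ held there, we would get $\|\Desc(\nu)\|$, against Lemma~\ref{lemma_refute}. \qed
\end{proof}
The theorem has two consequences that do not mention strict equality. The first holds because $\sigma$ is an instance of the schema in question.

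\begin{corollary}[Soundness]
For all large enough $L$, $\HoTT$ does not prove the uniform reflection schema $\prod_{k,m} \Prf_P(k,m) \to \|P(m)\|$ of its fragment $\HoTT_L$.
\end{corollary}
This is not a Gödel phenomenon. Infinitely many universes are available above $\HoTT_L$, and the failure persists when all true consistency statements are added.

\begin{corollary}[Incompleteness]
The sentence $\prod_{n : \N} \|\Desc(n)\|$ holds in every Grothendieck $\infty$-topos. It is not provable in $\HoTT$ with excluded middle and all true sentences of arithmetic.
\end{corollary}

\begin{proof}
In a Grothendieck $\infty$-topos, $\N$ is the coproduct of its numerals, so the sentence follows from Lemma~\ref{lemma_inst}. It fails in our model by Lemma~\ref{lemma_refute}. \qed
\end{proof}

\section{Conclusion}

\paragraph{Discussion.} We showed that a strict equality proves new theorems of homotopy type theory once induction may be used with it. The tool that makes conversion eliminable in the presence of unique identity proofs is thus a proper strengthening of univalent type theory. The extra strength comes from coherence: each instance of $\Desc$ is provable, but the general law is not.

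The result has limits. The sentence $\sigma$ was designed for the purpose, and it would be interesting to know whether a familiar theorem of homotopy theory can replace it. The theorem concerns strict equality together with induction, and it does not say that some particular finite rewrite system fails to be conservative. We make no claim about $\HoTT$ with the axiom of choice, or with higher inductive types that are not definable from those of Section~\ref{part_tt}.

\paragraph{Related work.} The conservativity theorems of~\cite{hofmann,oury,wst,bdtw} rely on a strict equality in the target theory. Bocquet~\cite{bocquet} studies the addition of judgmental equations without it, and reduces conservativity to acyclicity conditions. Annenkov, Capriotti, Kraus and Sattler~\cite{acks} prove that two-level type theory is conservative without the cofibrancy axiom. Theorem~\ref{thm_main} shows that their result does not extend to that axiom. Shulman~\cite{eat} and Kraus~\cite{kraus21} ask whether homotopy type theory can interpret its own syntax, and Altenkirch~\cite{altenkirch} reviews the coherence problems that arise for non-invertible maps.

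Rasekh~\cite{rasekh} obtains nonstandard models as filter quotients of existing models. Our factors $\F_n$ are only approximate models, which is why their ultraproduct can refute a sentence valid in all Grothendieck $\infty$-toposes. The idea of making obstructions of growing degree disappear in an ultraproduct comes from Barthel, Schlank and Stapleton~\cite{bss}. Lemma~\ref{lemma_obs} belongs to the results that relate cohomological dimension to the cardinals $\aleph_n$, such as Mitchell's~\cite{mitchell}. Our supports are analogous to those of Fraenkel--Mostowski models. Acyclic types are studied in type theory by Buchholtz, de Jong and Rijke~\cite{bjr}.

The use of the Yoneda embedding in Lemma~\ref{lemma_model} follows Cherradi~\cite{cherradi}, and the constructor $\mathsf{ext}$ is adapted from Coquand, Huber and Mörtberg~\cite{chm} and Swan~\cite{swan}. The general correspondence between type theory and elementary $\infty$-toposes is the subject of recent work~\cite{maruyama,internal}, which we do not use.

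\end{document}
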